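\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[prop]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title{Minimal covers of sets of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
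\maketitle

\begin{abstract}
A finite group is a \emph{cover} of a set of groups if it contains a copy of each of them, and a \emph{minimal} cover if none of its proper subgroups does. Cameron, Craven, Dorbidi, Harper and Sambale determined when two cyclic groups of prime order have only finitely many minimal covers. We consider arbitrary finite sets of cyclic groups. We decide the question for every such set, except for the pairs $\{\Z_2,\Z_n\}$ with $n$ in an explicit set of products of Fermat primes. The five known Fermat primes give $27$ exceptional values of $n$, the least being $425$. In particular, among sets of three or more cyclic groups, none embedding in another, only $\{\Z_6,\Z_{10},\Z_{15}\}$ has finitely many minimal covers.
\end{abstract}

\section{Introduction}

By Cauchy's theorem, a group of order divisible by $6$ has elements of orders $2$ and $3$. It is a much deeper fact that these elements can be chosen to generate a group of order at most $12$. This suggests asking which other lists of element orders, when they occur in a finite group, must already occur in a subgroup of bounded order.

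Let $D$ be a finite set of positive integers. We say that
\begin{itemize}
\setlength\itemsep{0pt}
\item a finite group is a \emph{$D$-cover} if it has a subgroup $\Z_n$ for every $n\in D$;
\item a $D$-cover is \emph{minimal} if none of its proper subgroups is a $D$-cover;
\item $D$ is a \emph{Cauchy set} if there are only finitely many minimal $D$-covers up to isomorphism;
\item $D$ is \emph{reduced} if $|D|\ge2$ and no member of $D$ divides another.
\end{itemize}
Deleting a member that divides another does not change the covers, and a singleton is a Cauchy set. So only reduced sets need to be considered.

Covers of sets of groups were introduced by Cameron, Craven, Dorbidi, Harper and Sambale~\cite{ccdhs}, who asked which sets have finitely many minimal covers. Their main theorem states that a set of two primes is Cauchy exactly when it consists of $2$ and a Fermat prime. We extend this to sets of any size and to arbitrary orders, leaving one thin family undecided.

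Let $\E$ be the set of products $n$ of Fermat primes greater than $3$ (repetitions allowed) such that $n$ is neither a prime power nor a product of two primes, and
\[
\sum_{p\mid n,\ p\ne r} n_p/p<r\qquad\text{for every prime $r$ dividing $n$.}
\]
Here $p$ runs over primes and $n_p$ is the $p$-part of $n$.

\begin{thm}\label{t:main}
Let $D$ be a reduced set, not of the form $\{2,n\}$ with $n\in\E$. Then $D$ is a Cauchy set if and only if it is one of the following:
\begin{enumerate}
\setlength\itemsep{0pt}
\item $\{2,r\}$ or $\{2,rs\}$, where $r$ and $s$ are distinct Fermat primes;
\item $\{2,r^b\}$ or $\{2r,r^b\}$, where $r>3$ is a Fermat prime and $b\ge2$;
\item $\{3,4\}$, $\{6,15\}$, $\{10,15\}$ or $\{6,10,15\}$.
\end{enumerate}
\end{thm}

\begin{rem}
The classification is complete for reduced sets not containing $2$, for sets with at least three members, and for sets of prime powers. We do not decide the pairs $\{2,n\}$ with $n\in\E$. Such an $n$ has the form $r^bs_1\cdots s_k$, where $3<r<s_1<\dots<s_k$ are Fermat primes, $1\le k<r$, $b+k\ge3$ and $r^{b-1}+k-1<s_1$. So $\E$ is finite if there are finitely many Fermat primes. The known Fermat primes give $27$ members ($15$, $10$ and $2$ for $k=1,2,3$), and the least member is $425$.
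\end{rem}

The role of Fermat primes is explained by the next result. For Sylow $r$-subgroups with $r>3$, it is essentially contained in the determination of Cauchy numbers in~\cite{ccdhs}.

\begin{thm}\label{t:fermat}
Let $X$ be a subgroup of a finite group $G$ such that $|X|$ is a product of Fermat primes and is not divisible by $9$. Let $N$ be a normal subgroup of $G$ of even order. Then $X$ lies in a soluble subgroup $H$ with $|H\cap N|$ even.
\end{thm}

In particular, all minimal covers of the undecided pairs are soluble. The same is true of the Cauchy sets found in~\cite{ccdhs}, but not of all those in Theorem~\ref{t:main}.

\begin{thm}\label{t:insoluble}
Let $D$ be one of the sets in Theorem~\ref{t:main}(a)--(c), and let $G$ be an insoluble minimal $D$-cover. Then $D$ is $\{6,15\}$, $\{10,15\}$ or $\{6,10,15\}$, and $G=V\rtimes\SL_2(5)$ with $V$ abelian of exponent dividing $15$.
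\end{thm}

\begin{rem}
Such covers exist. Let $V=\FF_3^6$ be the faithful irreducible module for $\SL_2(5)$ of dimension $6$. The central involution inverts $V$, and an element of order $5$ fixes a plane. It follows that $V\rtimes\SL_2(5)$ is a minimal cover of $\{6,15\}$ and of $\{6,10,15\}$.
\end{rem}

We take three ideas from~\cite{ccdhs}: combining Dirichlet's theorem with the subgroup structure of $\PSL_2(\ell)$, using Frattini extensions, and using the list of maximal subgroups of odd order due to Liebeck and Saxl~\cite{ls}. The sequels to~\cite{ccdhs} that we know of, by Lazorec~\cite{laz1,laz2}, concern covers of least order. Lucchini, Morigi and Shumyatsky~\cite{lms} study a related problem, in which one bounds the number of generators, rather than the order, of a subgroup with the same prime graph. Minimal covers are invariably generated by elements of the given orders; for two elements of prime order, such groups are analysed by Capdeboscq and Parker~\cite{cp}.

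The ``only if'' part of Theorem~\ref{t:main} is proved in Sections~\ref{s:linear} and~\ref{s:solcon}, without the Classification of Finite Simple Groups. Theorem~\ref{t:fermat} is proved in Section~\ref{s:fermat}. Sections~\ref{s:soluble} and~\ref{s:insoluble} prove the ``if'' part and Theorem~\ref{t:insoluble}; they rely on the Classification and on the solution of the restricted Burnside problem.

\paragraph{Notation.}
All groups are finite. We write $\pi(D)$ for the set of primes dividing members of $D$, and $x_p$ for the $p$-part of an element $x$. For a set $\sigma$ of primes, $n_\sigma$ is the $\sigma$-part of $n$. The largest normal subgroup of odd order is $O(G)$, and the soluble residual is $G^{(\infty)}$. A \emph{four-group} is a copy of $\Z_2^2$. We write $\PSL^+=\PSL$ and $\PSL^-=\PSU$. Standard facts about simple groups, their automorphisms and their Schur multipliers are taken from \cite{atlas,gls}. ``Bounded'' means bounded in terms of $D$.

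\section{General results}\label{s:general}

We start with one criterion in each direction.

\begin{lemma}\label{l:criteria}\quad
\begin{enumerate}
\setlength\itemsep{0pt}
\item If some $D$-cover has no subgroup that is both a $D$-cover and a $\pi(D)$-group, then $D$ is not Cauchy.
\item If the minimal $D$-covers have bounded exponent, then $D$ is Cauchy.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Proposition~2.4]{ccdhs}. For (b), a minimal cover is generated by $|D|$ elements. By Zelmanov's solution of the restricted Burnside problem (see~\cite{vl}), there are only finitely many finite groups with a given exponent and number of generators.
\end{proof}

Let $r\ne s$ be primes. Recall that whenever $\Z_s^2$ acts on a nontrivial $r$-group, some element of order $s$ has a nontrivial fixed point. We use this often, sometimes in the following form.

\begin{lemma}\label{l:noncyclic}
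Let $K\trianglelefteq H$, and let $r\neq s$ be primes with $s$ odd. If $r$ divides $|K|$ and $H/K$ contains $\Z_s^2$, then $H$ has an element of order $rs$.
\end{lemma}

\begin{proof}
The normaliser of a Sylow $r$-subgroup of $K$ maps onto $H/K$. So its Sylow $s$-subgroups are noncyclic, and therefore contain $\Z_s^2$.
\end{proof}

Call an integer \emph{covered} if it divides a member of $D$, and put $L=\lcm D$. Each $L_p$ is covered, but $L$ is not covered if $D$ is reduced.

\begin{lemma}\label{l:transfer}\quad
\begin{enumerate}
\setlength\itemsep{0pt}
\item Let $q\ne r$ be primes with $L_qL_r$ not covered. If $D$ is Cauchy, then so is $\{L_q,L_r\}$.
\item Let $c$ and $n$ be odd. If $\{2,cn\}$ is Cauchy, then so is $\{2,n\}$.
\item Let $n$ be odd and divisible by $p^2$, with $p$ prime. If $\{2p,n\}$ is Cauchy, then so is $\{2,n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a minimal cover of the second set. In the three cases, let $G$ be $M\times\Z_{L/qr}$, the regular wreath product $\Z_c\wr M$, and $M\times\Z_p$. Then $G$ is a cover of the first set; in (a), this is because each member of $D$ divides $L/q$ or $L/r$.

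In (a), elements of orders $L_q$ and $L_r$ keep their orders when projected to $M$. In (b), an element of order $cn$ projects to one of order divisible by $n$. In (c), an element of order $n$ keeps its order. In (b) and (c), involutions project to involutions. So every cover of the first set inside $G$ projects onto $M$, and $|M|$ is bounded.
\end{proof}

\section{Constructions from linear groups}\label{s:linear}

In this section we reduce to a short list of candidates. The basic examples are linear groups of degree two.

\begin{lemma}\label{l:dickson}
Let $u,v\ge3$, with $\{u,v\}\ne\{3,4\},\{3,5\}$. Let $\ell>5$ be a prime with $u\mid\ell-1$ and $v\mid\ell+1$. A subgroup of $\PGL_2(\ell)$ with elements of orders $u$ and $v$ contains $\PSL_2(\ell)$. Hence $\{u,v\}$ is not Cauchy if $\gcd(u,v)\le2$.
\end{lemma}

\begin{proof}
By Dickson's theorem (see \cite[II.8.27]{huppert}), a subgroup not containing $\PSL_2(\ell)$ lies in a Borel subgroup, a dihedral group of order $2(\ell\pm1)$, $S_4$ or $A_5$. None of these has elements of both orders. If $\gcd(u,v)\le2$, Dirichlet's theorem gives infinitely many suitable $\ell$.
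\end{proof}

\begin{lemma}\label{l:primepowers}
A Cauchy set of two nontrivial powers of distinct primes is $\{3,4\}$, or $\{2,r^b\}$ with $r$ a Fermat prime and $9\nmid r^b$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:criteria}(a), applied to $A_5$, excludes $\{3,5\}$. By Lemmas~\ref{l:dickson} and~\ref{l:transfer}(b), it remains to exclude $\{2,9\}$, and $\{2,r\}$ for odd primes $r$ that are not Fermat. We use Lemma~\ref{l:criteria}(a) for both.

The group $\PSL_2(27){:}3$ contains the element $v\mapsto v^3+\alpha$, which has order $9$ when $\alpha\in\FF_{27}$ has nonzero trace. Suppose that a $\{2,3\}$-subgroup $H$ of even order contains an element $g$ of order $9$. Then $H\cap\PSL_2(27)$ has order divisible by $6$, so it is $A_4$. But $g^3$ lies in this $A_4$ and centralises its four-group, which is impossible.

The case $\{2,r\}$ is in~\cite{ccdhs}; here is an elementary argument. Let $d$ be an odd prime divisor of $r-1$, and let $\ell$ be an odd prime of order $d$ modulo $r$. In $\SL_d(\ell)$ the Sylow $r$-subgroups are cyclic. A subgroup of order $r$ is irreducible, and its normaliser has odd order $d(\ell^d-1)/(\ell-1)$. So in a $\{2,r\}$-subgroup of order divisible by $2r$, which is soluble, a minimal normal subgroup is an elementary abelian $2$-group. It is not scalar, so it has between $2$ and $d$ eigenspaces. As $d<r$, an element of order $r$ fixes each of them, a contradiction.
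\end{proof}

The main construction of this section uses fixed-point-free actions to control which elements can commute.

\begin{lemma}\label{l:main}
Let $m$ divide $L$, with $\gcd(m,3L/m)=1$, and let $q\ne r$ be primes dividing $L/m$, with $q$ odd. Suppose that $mq$ is covered, and let $u$ be the largest power of $q$ with $mu$ covered. Put $v=L_r$. If $v\ge3$, $\{u,v\}\ne\{3,4\},\{3,5\}$, and $muv$ is not covered, then $D$ is not Cauchy.
\end{lemma}

\begin{proof}
There are infinitely many primes $\ell>5$ such that $\ell\equiv1\pmod u$, $\ell\equiv-1\pmod{2v}$, $\ell\equiv2\pmod s$ for all odd primes $s\mid m$, and $\ell\equiv3\pmod8$ if $m$ is even. The group $S=\PSL_2(\ell)$ has elements of orders $u$ and $v$. No odd prime divisor of $m$ divides $|S|$, and if $m$ is even then $S$ has no element of order $4$.

Put $H=\Z_{m/2}\times\SL_2(\ell)$ if $m_2=2$, and $H=\Z_m\times S$ otherwise. Then $Z=Z(H)\cong\Z_m$ and $H/Z\cong S$. Fix $h\in H$ of order $v$. For each prime $s\mid m$ we define an $H$-module $V_s$ over $\Z/L_q\Z$.
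\begin{itemize}
\setlength\itemsep{0pt}
\item If $m_s\ne2$, take the augmentation submodule of the regular module for the quotient $\Z_s$ of $H$.
\item If $m_s=2$, take the $(-1)$-eigenspace of the central involution on the regular module for the quotient $\SL_2(\ell)$.
\end{itemize}
Every element of $H$ of order $m_s$ is fixed-point-free on $V_s$. On the other hand, $h$ and the subgroup of index $s$ in $Z$ together fix a vector of order $L_q$ in $V_s$. Let
\[
V=\bigoplus_{s\mid m}V_s,\qquad c=\frac uq\cdot\frac vr\cdot\frac L{mL_qv},\qquad G=(V\rtimes H)\times\Z_c.
\]
Then $G$ has elements of orders $\lcm(m,u,c)$, $\lcm(m,v,c)$, and $L/s$ for each prime $s\mid m$. A member of $D$ that is divisible by $m$ divides one of the first two numbers, and any other member divides some $L/s$. So $G$ is a $D$-cover.

Any $D$-cover $K\le G$ has elements of orders $v$ and $mu$. The first maps to an element of order $v$ in $S$. If $g$ is the second, then $g^u$ is fixed-point-free on $V$, so $\gen g\cap V=1$. As $c_q<u$, it follows that $g$ maps to an element of order divisible by $u$ in $S$. By Lemma~\ref{l:dickson}, $K$ maps onto $S$. Since $\ell$ is arbitrarily large, $D$ is not Cauchy.
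\end{proof}

Two further cases need double covers of $\PGL_2(\ell)$.

\begin{lemma}\label{l:double}
A reduced set $D$ is not Cauchy in either of the following cases:
\begin{enumerate}
\setlength\itemsep{0pt}
\item $L=60$, $20\in D$;
\item $D=\{2r^a,r^b\}$, where $r\equiv1\pmod4$ is prime and $2\le a<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an odd prime $\ell$, let $H_\ell$ be the preimage in $\SL_2(\ell^2)$ of $\PGL_2(\ell)\le\PSL_2(\ell^2)$. Its only involution is $z=-1$.

(a) Let $\ell\equiv11\pmod{30}$, and let $V$ be the $(-1)$-eigenspace of $z$ on $\FF_5H_\ell$. The group $G=(V\rtimes H_\ell)\times\Z_2$ has elements of orders $12$, $20$ and $30$, so it is a $D$-cover. If $g\in G$ has order $20$, then $g^{10}$ inverts $V$. So $g$ has order $20$ modulo $V\times\Z_2$, and order $10$ in $\PGL_2(\ell)$. Lemma~\ref{l:dickson}, with $(u,v)=(10,3)$, shows that the image of any cover in $G$ contains $\PSL_2(\ell)$.

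(b) Let $i\in\FF_r$ satisfy $i^2=-1$, and put $H=\SL_2(r)\cup i\,(H_r\setminus\SL_2(r))$. Then $H/\gen z\cong\PGL_2(r)$, and $H$ has involutions other than $z$, all of them outside $\SL_2(r)$. Let $V$ be the $(-1)$-eigenspace of $z$ on the regular $H$-module over $\Z/r^{b-1}\Z$. It is free over every subgroup not containing $z$. Hence $G=V\rtimes H$ has elements of orders $r^b$ and $2r^{b-1}$, and is a $D$-cover.

An element of order $r^b$ has order divisible by $r$ in $\PGL_2(r)$. An element of order $2r^a$ has a nontrivial power in $V$, since $a\ge2$. So its involution does not invert $V$, and maps outside $\PSL_2(r)$. All involutions in a Borel subgroup lie in $\PSL_2(r)$, as $-1$ is a square. Thus every cover in $G$ maps onto $\PGL_2(r)$, and has order divisible by $3$. Now apply Lemma~\ref{l:criteria}(a).
\end{proof}

\begin{prop}\label{p:candidates}
A reduced Cauchy set is one of the following:
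\begin{itemize}
\setlength\itemsep{0pt}
\item $\{2,n\}$, with $n$ a product of Fermat primes and $9\nmid n$;
\item $\{2r,r^b\}$, with $r>3$ a Fermat prime and $b\ge2$;
\item $\{10,3\cdot5^b\}$, with $b\ge1$;
\item $\{3,4\}$, $\{6,15\}$ or $\{6,10,15\}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $L=Tn$, with $T=L_2$. We first show that $n$ is covered. If not, let $\sigma$ be a minimal set of odd primes with $L_\sigma$ not covered. Lemmas~\ref{l:transfer}(a) and~\ref{l:primepowers} give $|\sigma|\ge3$. This contradicts Lemma~\ref{l:main}, with $q=\min\sigma$, $r=\max\sigma\ge7$ and $m=L_{\sigma\setminus\{q,r\}}$.

So $T>1$. Let $w$ be the least common multiple of the odd parts of the members of $D$ that are divisible by $T$.

\smallskip\noindent\emph{Case 1: $w\ne n$.}
Call a prime $r$ \emph{deficient} if $w_r<n_r$, so that $Tn_r$ is not covered. For such an $r$ we have two facts.
\begin{itemize}
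\setlength\itemsep{0pt}
\item[(i)] Either $T=2$, $r$ is a Fermat prime and $9\nmid n_r$; or $T=4$ and $n_r=3$. This follows from Lemmas~\ref{l:transfer}(a) and~\ref{l:primepowers}.
\item[(ii)] If $s\ne r$ is a prime dividing $w$, then $\{w_s,n_r\}=\{3,5\}$. This is Lemma~\ref{l:main} with $m=T$ and $q=s$.
\end{itemize}
Suppose that $T=4$. Then $w=n/3$, and $w\in\{1,5\}$ by (ii). Lemma~\ref{l:double}(a) excludes $w=5$. So $D$ is $\{3,4\}$ or $\{4,6\}$, and Lemma~\ref{l:dickson} excludes the latter.

Suppose that $T=2$. Then $n\in D$, and the other members are even. If $w=1$, then $D=\{2,n\}$ is as stated, by (i). So let $w>1$.

Assume first that there are a deficient prime $r$ and a prime $s\ne r$ dividing $w$. By (ii), $\{r,s\}=\{3,5\}$, $n_r=r$ and $w=s$. Every prime divisor of $n$ other than $s$ is then deficient, and equals $r$ by (ii). So $D=\{2s,rs^b\}$, and (i) gives $b=1$ if $s=3$.

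Otherwise, $w$ is a power of each deficient prime, so $D=\{2r^a,r^b\}$ with $1\le a<b$. By (i), $r>3$ is a Fermat prime, and Lemma~\ref{l:double}(b) gives $a=1$.

\smallskip\noindent\emph{Case 2: $w=n$.}
Let $\sigma$ be a minimal set of odd primes with $TL_\sigma$ not covered, so that $|\sigma|\ge2$. Apply Lemma~\ref{l:main} with $q=\min\sigma$, $r=\max\sigma$ and $m=TL_{\sigma\setminus\{q,r\}}$. It gives $\sigma=\{3,5\}$ and $L_\sigma=15$. As this holds for every choice of $\sigma$, both $L/3$ and $L/5$ are covered.

If a prime $s>5$ divides $L$, then Lemma~\ref{l:main} applies with $(m,q,r)=(5T,s,3)$. So $L=15T$. If $T\ge8$, then it applies with $(m,q,r)=(5,3,2)$. Lemma~\ref{l:double}(a) excludes $T=4$. Hence $T=2$ and $D=\{6,10,15\}$.
\end{proof}

\section{Constructions from soluble groups}\label{s:solcon}

We next remove most of the pairs $\{2,n\}$. The plan is to start from a finite quotient of a crystallographic group, and to add normal subgroups that single out certain elements of prime order. Put $k(3)=2$, and $k(r)=r$ for primes $r>3$.

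\begin{lemma}\label{l:marking}
Let $r$ be an odd prime. There are arbitrarily large groups $\Gamma$, of order twice a power of $r$, with complex representations $U_1,\dots,U_{k(r)}$ having the following property. Call an element of order $r$ \emph{marked} if it fixes a nonzero vector in each $U_i$. Then marked elements exist, and any marked element together with any involution generates $\Gamma$.
\end{lemma}

\begin{proof}
We construct $\Gamma=P\rtimes\gen t$, where $t^2=1$ and $P$ is an $r$-group with $P/\Phi(P)\cong\FF_r^2$. It suffices to arrange that marked elements exist, and that their images in $P/\Phi(P)$ are neither zero nor eigenvectors of $t$.

There will be an abelian normal subgroup $A\le P$, and a series $1=E_0<\dots<E_{r-1}=\Omega_1(A)$ of normal subgroups of $\Gamma$ with factors of order $r$. For $1\le i<r$, let $U_i$ be induced from a linear character of $A$ that is trivial on $E_{i-1}$ but not on $E_i$. Elements of $E_i\setminus E_{i-1}$ are fixed-point-free on $U_i$. An element of order $r$ outside $A$ permutes the cosets of $A$ freely. So an element of order $r$ has nonzero fixed vectors in all of $U_1,\dots,U_{r-1}$ if and only if it lies outside $A$.

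Let $r>3$, let $\zeta$ be a primitive $r$th root of unity, and put $\theta=1-\zeta$. For $j\ge r$, take
\[
A=\Z[\zeta]/\theta^j,\qquad E_i=\theta^{j-i}A,\qquad P=A\rtimes\gen\zeta,\qquad t=-1.
\]
Then $\Phi(P)=\theta A$. The element $x=(1,\zeta)$ has order $r$, and its image in $P/\Phi(P)$ is not an eigenvector of $t$. Induce $U_r$ from a linear character of $P$ with kernel $\gen x\Phi(P)$. Then $x$ is marked, and each marked element lies in $\gen x\Phi(P)$ or $\gen{x^t}\Phi(P)$ but not in $\Phi(P)$, as required.

Now let $r=3$. Let $\omega$ be a primitive cube root of unity, and put $\OO=\Z[\omega]$, $\theta=\sqrt{-3}$ and $T_j=(\OO/\theta^j)\rtimes\gen\omega$. Elements of $T_j$ outside $\OO/\theta^j$ have order $3$, and $T_2$ is the free $2$-generator group of exponent $3$. For even $j\ge4$, let $t$ act on $T_j\times T_3$ by
\[
((a,\xi),(b,\eta))\mapsto((\bar a,\bar\xi),(-b,\eta)).
\]
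Put $x=((1,\omega),(1,\omega))$, $y=x^t$ and $P^*=\gen{x,y}$. Both projections of $P^*$ are surjective. Moreover, $\Phi(P^*)$ consists of pairs of translations $(a,b)$ with $a,b\in\theta\OO$. Since $T_2$ is free, such a pair has $a\in\theta^2\OO$ if and only if $b\in\theta^2\OO$.

Let $g\in x^\alpha y^\beta\Phi(P^*)$. If $\alpha=\beta\ne0$ in $\FF_3$, then $g^3=(3a,0)$ with $a$ a unit. If $\alpha=-\beta\ne0$, then $g^3=(0,3b)$ with $b$ a unit. It follows that $P^*$ contains all pairs $(a,b)$ with $a,b\in\theta^2\OO$. In particular it contains $c=(\theta^{j-1},\theta^2)$, which is central of order $3$ and is inverted by $t$. Put $P=P^*/\gen c$ and $A=\Phi(P)$.

If $(a,b)\in\Phi(P^*)$ has its cube $(3a,0)$ in $\gen c$, then $a\in\theta^{j-2}\OO$, and so $b\in\theta^2\OO$. Hence $|\Omega_1(A)|=9$, and we may take $E_1$ to be generated by the image of $(0,\theta^2)$. Finally, $x$ has order $3$, while the cubes computed above do not lie in $\gen c$. So $x$ is marked, and marked elements have $\alpha\ne\pm\beta$, as required.
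\end{proof}

\begin{prop}\label{p:sum}
Let $n$ be odd. If $\sum_{p\mid n,\,p\ne r}n_p/p\ge k(r)$ for some prime $r\mid n$, then $\{2,n\}$ is not Cauchy.
\end{prop}

\begin{proof}
By Lemma~\ref{l:transfer}(b), we may assume that $n_r=r$. Take $\Gamma$ from Lemma~\ref{l:marking}. For each prime $p\ne r$ dividing $n$, choose a list of $n_p/p$ of the $U_i$, allowing repetitions, so that every $U_i$ is on some list.

Fix $p$, and let its list be $W_1,\dots,W_N$, where $N=n_p/p$. As $p\nmid|\Gamma|$, we may reduce modulo $p$ and regard the $W_i$ as $\FF_p\Gamma$-modules, without changing which elements have nonzero fixed vectors. Take the tensor algebra of $W_1\oplus\dots\oplus W_N$. Factor out everything of degree greater than $N$, and all summands of degree $N$ except $W_1\otimes\dots\otimes W_N$. Let $J$ be the ideal of positive degree in the quotient, and put $Q_p=1+J$.

If $a\in J$ has linear part $w_1+\dots+w_N$, then, as $N$ is a power of $p$,
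\[
(1+a)^N=1+w_1\otimes\dots\otimes w_N,\qquad (1+a)^{pN}=1.
\]
So $g\in\Gamma$ centralises an element of order $n_p$ in $Q_p$ if and only if it fixes a nonzero vector in each $W_i$.

Therefore $G=(\prod_pQ_p)\rtimes\Gamma$ has elements of order $n$, and the $r$-part of each of them is conjugate to a marked element. So every $\{2,n\}$-cover in $G$ maps onto $\Gamma$.
\end{proof}

\begin{corollary}\label{c:onlyif}
The ``only if'' part of Theorem~\ref{t:main} holds.
\end{corollary}

\begin{proof}
Consider the sets in Proposition~\ref{p:candidates}. Let $\{2,n\}$ be Cauchy. If $3\mid n$, Proposition~\ref{p:sum} shows that $n/3$ is $1$ or a prime. If $3\nmid n$, it shows that $n$ is a prime power, a product of two primes, or a member of $\E$. For $b\ge2$, the set $\{2,3\cdot5^b\}$ is therefore not Cauchy, and by Lemma~\ref{l:transfer}(c) neither is $\{10,3\cdot5^b\}$.
\end{proof}

\section{Fermat primes}\label{s:fermat}

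We now prove Theorem~\ref{t:fermat}, beginning with almost simple groups. Liebeck and Saxl~\cite{ls} show that if an almost simple group with socle $S$ has a maximal subgroup $M$ of odd order, then one of the following holds:
\begin{itemize}
\setlength\itemsep{0pt}
\item[1.] $S=A_n$ and $M\cap S=n{:}\frac{n-1}2$, with $n\equiv3\pmod4$ prime;
\item[2.] $S$ is $\mathrm M_{23}$, $\mathrm{Th}$, $\mathbb B$ or $\mathbb M$, and $M$ is $23{:}11$, $31{:}15$, $47{:}23$, $59{:}29$ or $71{:}35$;
\item[3.] $S=\PSL_2(\ell)$ with $\ell\equiv3\pmod4$, and $M\cap S$ is a Borel subgroup;
\item[4.] $S=\PSL^\epsilon_d(\ell)$ with $d$ an odd prime, and $M\cap S=T{:}d$, where $T$ is a Singer subgroup of order $(\ell^d-\epsilon)/((\ell-\epsilon)\gcd(d,\ell-\epsilon))$.
\end{itemize}

\begin{lemma}\label{l:odd}
Let $G=SX$ be almost simple with socle $S$, where $|X|$ is a product of Fermat primes. Then $X$ lies in a proper subgroup of even order, unless $S=\PSL_2(3^f)$ with $f$ odd and $9$ divides $|X|$.
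\end{lemma}

\begin{proof}
Let $M\ge X$ be a maximal subgroup. We may assume that $|M|$ is odd, and we note that $|G:S|$ is odd. In Case~1, $n$ is not a Fermat prime, so $X\le A_{n-1}$. In Case~2, $X$ is cyclic of order dividing $15$, and it centralises an involution~\cite{atlas}.

In Case~3, $M$ is a group of maps $v\mapsto av^\phi+b$ of $\FF_\ell$, with $\phi$ a field automorphism. Let $U$ be the translation group. The characteristic is either $3$ or not a Fermat prime, and in the former case we may assume that $9\nmid|X|$.

Suppose that $X\cap U=1$. Then either $|X|$ is prime to $\ell$, or a Sylow $3$-subgroup of $X$ has order $3$ and involves a nontrivial field automorphism. In the second case $U$ is a free module for that subgroup. So $H^1(X,U)=0$ in both cases, and $X$ fixes two points of the projective line. The setwise stabiliser of these points has even order.

Suppose that $X\cap U\ne1$. After conjugation, $X\cap U$ is generated by $v\mapsto v+1$, of order $3$, which $X$ centralises. So $X\le U\Sigma$, where $\Sigma$ is the group of field automorphisms in $G$. A Hall $3'$-subgroup of $X$ is $U$-conjugate into $\Sigma$. Hence $X$ is conjugate into $\PSL_2(3)\times\Sigma$.

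In Case~4, $\epsilon\ell$ has order $d$ modulo each prime divisor of $|T|$. Such a prime is $1$ modulo $d$, so $\gcd(|X|,|T|)=1$. Identify the natural module with $\FF_{\ell^d}$ if $\epsilon=+$, and with $\FF_{\ell^{2d}}$, carrying the form $\mathrm{Tr}(ab^{\ell^d})$, if $\epsilon=-$. Then $M\le(T\times T_0)\rtimes\Sigma$. Here $\Sigma$ is the Galois group over the prime field, and $T_0$ is a group of multiplications of order $\gcd(d,\ell-\epsilon)$ modulo scalars. By the Schur--Zassenhaus theorem, we may assume that $X\le T_0\Sigma$.

So $X$ preserves the $T_0$-orbit of the point spanned by $1$. This orbit is either a single point or a set of $d$ independent points, which are pairwise orthogonal if $\epsilon=-$. Its stabiliser is a proper subgroup of even order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fermat}]
Replacing $G$ by $NX$, it suffices to show that if $|G|$ is even then $X$ lies in a soluble subgroup of even order. Let $G$ be a counterexample of least order. Then every proper subgroup containing $X$ has odd order.

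Let $M$ be a minimal normal subgroup. If $|M|$ is odd we pass to $G/M$, and if $M$ is a $2$-group we take $MX$. So $M=S_1\times\dots\times S_k$ is nonabelian and $G=MX$. If $k>1$, apply induction to the group induced on $S_1$ by $S_1N_X(S_1)$. We find that $N_X(S_1)$ normalises a soluble subgroup $Y\le S_1$ of even order. The product of the $X$-conjugates of $Y$ is then soluble and $X$-invariant, a contradiction.

So $k=1$. As $C_G(M)$ is a normal subgroup of odd order, it is trivial. Thus $G$ is almost simple, contrary to Lemma~\ref{l:odd}.
\end{proof}

\section{Soluble covers}\label{s:soluble}

Here we bound the exponents of soluble minimal covers. By Hall's theorem, these are $\pi(D)$-groups.

\begin{prop}\label{p:solpp}\quad
\begin{enumerate}
\setlength\itemsep{0pt}
\item If $u$ and $v$ are coprime prime powers, then the soluble minimal $\{u,v\}$-covers have bounded exponent.
\item If $r>3$ is a Fermat prime and $b\ge2$, then all minimal $\{2r,r^b\}$-covers are soluble and have bounded exponent.
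\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $G$ be such a cover, and let $N$ be a normal subgroup minimal subject to containing an element of order $u$ or $v$. Chief factors are elementary abelian, so $N$ has exponent dividing $uv$. By minimality, $G=N\gen y$ with $y$ of order $u$ or $v$.

(b) Let $G$ be a minimal cover and $P$ a Sylow $r$-subgroup. By Theorem~\ref{t:fermat} and Hall's theorem, $P$ lies in a soluble $\{2,r\}$-subgroup $H$ of even order. If $P$ is abelian, we choose $H$ inside $C_G(c)$, where $c\in P$ has order $r$ and $|C_G(c)|$ is even. Let $T/O_r(H)$ be a minimal normal subgroup of $H/O_r(H)$; it is an elementary abelian $2$-group.

We claim that $TP$ has an element of order $2r$. This is clear if $P$ is abelian. Otherwise, suppose that there is no such element. (The argument that follows is an easy case of~\cite{ciy}.) As $P$ contains $\Z_r^2$, we have $O_r(H)\ne1$. Every involution of $T$ inverts $O_r(H)$, so $O_r(H)$ is abelian and has index $2$ in $T$. But then $P>O_r(H)$, and $TP/O_r(H)$ has an element of order $2r$, a contradiction.

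Hence $G=TP$, and its Sylow $2$-subgroups have exponent $2$. Let $N$ be a normal subgroup minimal subject to containing an element of order $r^b$. It has exponent dividing $2r^b$, and $G=N\gen y$ with $y$ of order $2r$.
\end{proof}

For sets involving three primes, we need the following standard results.
\begin{itemize}
\setlength\itemsep{0pt}
\item[(S1)] A $p$-group $P$ with no normal subgroup $\Z_p^2$ is cyclic, generalised quaternion, or dihedral or semidihedral of order at least $16$ \cite[Theorem~5.4.10]{gor}.
\item[(S2)] A $p$-group $P$ has a characteristic subgroup of exponent dividing $p^2$, containing $\Omega_1(Z(P))$, on which every nontrivial $p'$-automorphism acts nontrivially. (Take $\Omega_2$ of a critical subgroup; see \cite[Theorems~5.3.11 and~5.3.13]{gor} and \cite[IV.5.12]{huppert}.)
\item[(S3)] Let $p,r,s$ be distinct primes. Let $h$, of order $s$, act nontrivially on an $r$-group $T$, and let $T\gen h$ act faithfully on an $\FF_p$-space. If $r$ is odd or $T$ is abelian, then $h$ fixes a nonzero vector \cite[(36.2)]{asch}.
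\item[(S4)] A nilpotent group with a fixed-point-free automorphism of prime order $s$ has class bounded in terms of $s$~\cite{higman}.
\end{itemize}

\begin{prop}\label{p:solthree}
Suppose that $\pi(D)$ consists of $2$ and two odd primes, and that each member of $D$ is a prime or a product of two distinct primes. Then the soluble minimal $D$-covers have bounded exponent.
\end{prop}

\begin{proof}
Let $G$ be such a cover. We fix $p\in\pi(D)$ and bound the \emph{$p$-exponent} of $G$, that is, the exponent of a Sylow $p$-subgroup. Let $K$ be a Hall $p'$-subgroup, let bars denote images modulo $R=O_{p'}(G)$, and put $P=O_p(\bar G)$. Recall that $C_{\bar G}(P)\le P$. By minimality, $G$ is the only subgroup that contains $K$, has order divisible by $p$, and has an element of order $ps$ whenever $ps\in D$.

Suppose first that (S1) applies to $P$. If $P=Q_8$, then $|\bar G|\le48$. In the other cases $P$ is a Sylow subgroup of $\bar G$, and $\bar G=P$ unless $P$ is cyclic. If $P$ is cyclic or generalised quaternion, the preimage of $\Omega_1(P)\bar K$ is a cover. Otherwise the preimage of a four-group is a cover. So the $p$-exponent is bounded.

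We may therefore assume that $P$ has a normal subgroup $\Z_p^2$. Let $C$ be the product of $\Omega_1(Z_2(P))$ and the subgroup in (S2). It is characteristic in $P$, has bounded exponent, and contains $\Z_p^2$. Let $\sigma$ be the set of primes $s$ such that $ps\in D$ but the preimage of $C\bar K$ has no element of order $ps$. We may assume that $\sigma\ne\emptyset$.

Let $s\in\sigma$. Then $s\nmid|R|$, and every element of order $s$ in $\bar K$ is fixed-point-free on $C$. So a Sylow $s$-subgroup of $\bar K$ has a unique subgroup $\gen{h_s}$ of order $s$. As $G$ is a cover, $p$ divides $|C_{\bar G}(h_s)|$.

\smallskip\noindent\emph{Claim: $P\gen{h_s}\trianglelefteq\bar G$.}
Write $h=h_s$ and $A=\bar G/P$. If $s=2$, then $h$ inverts $C$, and $C_{\bar G}(C)\le P$, so $hP$ is central in $A$. The claim is also clear if $s$ divides the order of the Fitting subgroup $F(A)$. Suppose that the claim fails. Then $s$ is odd, $F(A)$ is an $r$-group for the third prime $r$, and $h$ acts nontrivially on the subgroup $T\le\bar K$ that maps onto $F(A)$.

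By (S3), applied to $C/\Phi(C)$, we have $r=2$, and $h$ centralises an involution $z\in Z(T)$. So the proper subgroup $\bar H=PN_{\bar G}(\gen h)$ has elements of orders $ps$ and $2s$, and therefore none of order $2p$. Thus $z$ inverts $P$, and $zP$ is central in $A$. Also $P$ is abelian and $\Omega_1(P)\le C$, so $C_P(h)=1$. Hence $p$ divides $|\bar H/P|$, and $\bar H/P$ has an element of order $2p$. This contradiction proves the claim.

\smallskip
By the claim, $\bar K\le N_s:=N_{\bar G}(\gen{h_s})$. Let $M_s\le C_{\bar G}(h_s)$ be a normal subgroup of $N_s$, minimal subject to having order divisible by $p$. Its $p$-exponent is $p$. If $\sigma=\{s\}$, then $\bar G=CM_s\bar K$, and we are done.

So let $\sigma=\{s,s'\}$. Then $R=1$. Put $B=\gen{h_s}\times\gen{h_{s'}}$. The Frattini argument gives $G=PN_G(B)$, and so $N_s=C_P(h_s)N_G(B)$. If $C_P(h_s)=1$, then $N_s\le N_{s'}$, so $G=M_{s'}M_sK$ and we are done. The same holds with $s$ and $s'$ interchanged.

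Finally, suppose that $X_s=\Omega_1(Z(C_P(h_s)))$ and the analogous group $X_{s'}$ are both nontrivial. By minimality, $G=PB$ and $P=\gen{X_s,X_{s'}}$. The normal subgroup $P_s=X_s\Phi(P)$ is proper in $P$, because $h_s$ acts nontrivially on $P/\Phi(P)$. Since $P_sB$ is not a cover, $h_{s'}$ is fixed-point-free on $P_s$. By (S4), $P_s$ has bounded class, and likewise so does $P_{s'}$. By Fitting's theorem, $P=P_sP_{s'}$ has bounded class. As $P$ is generated by elements of order $p$, it has bounded exponent.
\end{proof}

\section{Insoluble covers}\label{s:insoluble}

It remains to study insoluble covers of the sets in Theorem~\ref{t:main}(c). Recall that the Suzuki groups are the only nonabelian simple groups of order prime to $3$, and that they have elements of orders $4$ and $5$.

\begin{prop}\label{p:34}
Every minimal $\{3,4\}$-cover is soluble.
\end{prop}

\begin{proof}
Let $G$ be an insoluble minimal cover, and let $y\in G$ have order $4$. Let $N$ be a normal subgroup minimal subject to having order divisible by $3$, and let $N/N_0$ be a chief factor of $G$. By the Frattini argument, an element of order $3$ normalises a Sylow $2$-subgroup of $N_0$. So $N_0$ has no element of order $3$ or $4$, and is soluble. As $G=N\gen y$, we have $N/N_0=S^k$ with $S$ nonabelian simple of order divisible by $3$. No proper subgroup of $S$ is a $\{3,4\}$-cover. This excludes the following groups.
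\begin{itemize}
\setlength\itemsep{0pt}
\item The groups $A_n$ ($n\ge6$), $\PSL_2(\ell)$ ($\ell\equiv\pm1\bmod8$), the Tits group, and the sporadic groups other than $\mathrm J_1$ contain $S_4$.
\item The groups of Lie type in odd characteristic, other than $\PSL_2(\ell)$ and ${}^2G_2(\ell)$, contain $\SL_2(3)$.
\item In characteristic $2$, a group of twisted rank at least $2$ has a proper parabolic subgroup of order divisible by $3$, and so does $\PSU_3(2^f)$ for even $f$. For odd $f$, the latter group contains $\PSU_3(2)$.
\end{itemize}
So $S$ is $\mathrm J_1$, ${}^2G_2(\ell)$, $\PSL_2(\ell)$ with $\ell\equiv\pm3\pmod8$, or $\PSL_2(2^f)$. Unless $S=\PSL_2(2^f)$ with $f$ odd, a Sylow $2$-normaliser in $S$ has order divisible by $3$. The normaliser in $G$ of a Sylow $2$-subgroup of $N$ is then a proper cover.

In the remaining case, $y^k$ induces an inner automorphism of order at most $2$ on a factor $S$. So it normalises a subgroup of order $3$ there. The $y$-conjugates of this subgroup generate a $y$-invariant $3$-subgroup of $N/N_0$, which gives a soluble cover in $G$.
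\end{proof}

For the rest of this section, $D$ is $\{6,15\}$, $\{10,15\}$ or $\{6,10,15\}$, and $G$ is an insoluble minimal $D$-cover. We fix $x\in G$ of order $15$, and $\{p,q\}$ always denotes $\{3,5\}$ in some order. Bars denote images modulo the soluble radical $R$.

A soluble quotient of a group is always the image of a soluble subgroup. So \emph{no soluble section of $G$ is a $D$-cover}. In particular, no section has an element of order $30$. By Theorem~\ref{t:fermat}, no section has the form
\begin{equation}\label{e:product}
X\times Y\qquad\text{with $6$ dividing $|X|$ and $10$ dividing $|Y|$.}
\end{equation}

\begin{lemma}\label{l:central}
Let $K$ be a soluble normal subgroup of a group $H$, with $O(K)=1$, and suppose that $K$ contains no four-group. If $H/K$ is a direct product of nonabelian simple groups, then $H^{(\infty)}$ is a central product of quasisimple groups and centralises $K$.
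\end{lemma}

\begin{proof}
The Fitting subgroup $F(K)$ is cyclic or generalised quaternion, so its automorphism group is soluble. Hence $J=H^{(\infty)}$ centralises it, and $J\cap K\le C_K(F(K))\le F(K)$ is central in $J$. The three subgroups lemma gives $[J,K]=1$.
\end{proof}

\begin{lemma}\label{l:list}
The group $\bar G$ is almost simple, and its socle $S$ is one of the following:
\begin{itemize}
\setlength\itemsep{0pt}
\item[1.] $\PSL_2(\ell)$;
\item[2.] $\PSL_3^\pm(\ell)$, with $\ell>2$;
\item[3.] $A_7$, $A_8$, $\mathrm M_{11}$, $\mathrm M_{12}$, $\mathrm M_{22}$, $\mathrm M_{23}$, ${}^2B_2(\ell)$, or one of $\PSp_4(\ell)$, $\PSL_4^\pm(\ell)$, $\PSL_5^\pm(\ell)$ with $\ell\equiv\pm2\pmod5$;
\item[4.] ${}^2G_2(\ell)$, ${}^2F_4(\ell)'$, or one of $G_2(\ell)$, ${}^3D_4(\ell)$ with $\ell\equiv\pm2\pmod5$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the socle is $S_1\times\dots\times S_k$ with $k\ge2$. By \eqref{e:product}, we may assume that each $|S_i|$ is divisible by $p$ but not by $q$. Theorem~\ref{t:fermat} gives soluble subgroups $Y_i\le S_i$ of order divisible by $2p$.

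Assume that $q$ divides $|R|$. The preimage of $Y_1\times Y_2$ has elements of orders $2p$ and $15$, the latter by Lemma~\ref{l:noncyclic}. Let $H$ be the normaliser, in the preimage of $S_1\times S_2$, of a Sylow $q$-subgroup of $R$. It maps onto $S_1\times S_2$. Either $H\cap R$ contains a four-group, or Lemma~\ref{l:central} shows that involutions of $Y_1$ and $Y_2$ lift to commuting $2$-elements of $H/O(H\cap R)$. In both cases the preimage of $Y_1\times Y_2$ in $H$ contains a four-group, and so has an element of order $2q$. This gives a soluble cover.

Assume that $q\nmid|R|$. Then $b=\bar x_q$ has order $q$ and acts coprimely on the socle. On a factor that it normalises, $b$ acts trivially or as a field automorphism. So on the product of each $\gen b$-orbit of factors, its centraliser has order divisible by $2p$. Two orbits would give an element of order $30$, and a single orbit gives the soluble cover $Y_1\wr\Z_q$. Hence $k=1$.

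We obtain the list from \eqref{e:product}. The groups $A_n$ ($n\ge9$), $\mathrm J_2$, $\mathrm M_{24}$, $\mathrm{HS}$, $\mathrm{He}$, $\mathrm{Ru}$ and $\mathrm{Suz}$ contain $A_4\times D_{10}$. The groups $\mathrm J_1$ and $\mathrm J_3$ contain $S_3\times D_{10}$, and $\mathrm{O'N}$ contains $(3^2{:}4)\times A_6$. The other thirteen unlisted sporadic groups have elements of order $30$.

The groups of types $A_n^\pm$ ($n\ge5$), $B_n$ and $C_n$ ($n\ge3$), $D_n^\pm$ ($n\ge4$), $F_4$, $E_6^\pm$, $E_7$ and $E_8$ involve $\PSp_6(\ell)$ or $\Omega_7(\ell)$. So they involve $\PSL_2(\ell)\times\PSL_2(\ell^2)$. Those of types $B_2$, $A_3^\pm$, $A_4^\pm$, $G_2$ and ${}^3D_4$ involve $\PSL_2(\ell)\times\PSL_2(\ell)$, which has the form \eqref{e:product} unless $\ell\equiv\pm2\pmod5$.
\end{proof}

Suppose that $S$ is of Lie type and that $5$ divides $|\bar G:S|$. The groups in the list have no outer diagonal or graph automorphisms of order $5$. So, up to conjugacy in $\Aut(S)$, the group $\bar G$ contains a standard field automorphism of order $5$, which centralises the corresponding group over the subfield. For $\PSL_2$, ${}^2B_2$ and ${}^2F_4$, the same holds with $3$ or $15$ in place of $5$.

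\begin{lemma}\label{l:radical}
The order of $R$ is divisible by $3$ or $5$.
\end{lemma}

\begin{proof}
Suppose not, and write $A=\bar G$. Then $\bar x$ has order $15$. If $2p\in D$, fix $y\in G$ of order $2p$, so that $\bar y$ has order $p$ or $2p$. Say that a subgroup of $A$ \emph{serves} $p$ if $2p\notin D$, or if it contains an element of order $2p$ or a conjugate of $\bar y$. We obtain a contradiction by finding either an element of order $30$, or a proper subgroup that has an element of order $15$ and serves both $3$ and $5$. We follow the cases of Lemma~\ref{l:list}.

\smallskip\noindent\emph{Case 1.}
If $|A:S|$ is prime to $15$, then $\bar x\in S$, and the Sylow $3$- and $5$-subgroups of $A$ are cyclic. The normaliser of the torus containing $\bar x$ is the normaliser of both $\gen{\bar x_3}$ and $\gen{\bar x_5}$, so it serves both primes. If $15$ divides $|A:S|$, a field automorphism of order $15$ centralises an involution.

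So let $A$ contain a field automorphism $\phi$ of order $q$, with $p\nmid|A:S|$. Then $p$ divides $|S|$. Write $\ell=\ell_0^q$. The group $S_0=\PSL_2(\ell_0)$ has order divisible by $p$ and, as $q$ is odd, it contains a conjugate of every subgroup of order $p$ in $S$. Thus $\gen\phi\times S_0$ has elements of orders $15$ and $2q$, and it serves $p$ unless $\bar y$ has order $2p$.

In that case we may assume that $c=\bar y^2\in S_0$. Then $C_A(c)$ contains $\phi$ and an involution. If $|C_S(c)|$ is even, then $C_S(c)$ is cyclic and $\phi$ centralises its involution. Otherwise the abelian group $C_A(c)/C_S(c)$ has order divisible by $2q$. Either way, $C_A(c)$ has an element of order $2q$, and hence one of order $30$.

\smallskip\noindent\emph{Case 2.}
Let $S=\PSL_3^\epsilon(\ell)$ and $d=\gcd(3,\ell-\epsilon)$. Let $K\le S$ be the natural subgroup $\SL_2(\ell)$, and put $N=N_A(K)$. Then $A=SN$ and $|N:K|=|A:S|(\ell-\epsilon)/d$. Note that $5\nmid\ell^2+\epsilon\ell+1$, so $5$ divides $|S|$ only if it divides $|K|$.

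We claim that $N$ has an element of order $15$. If $\bar x\in S$, then either $\bar x$ lies in a maximal torus other than a Singer subgroup, or its semisimple part is a pseudoreflection. In both cases $\bar x$ is conjugate into $N$. If $5$ divides $|A:S|$, we use a field automorphism. Otherwise $3$ divides $|N:K|$ and $5$ divides $|K|$. As $K$ has at most two classes of subgroups of order $5$, the Frattini argument proves the claim.

If $\ell$ is odd, then $N$ centralises the involution in $K$, which gives an element of order $30$. So let $\ell$ be even; we show that $N$ serves each $p$ with $2p\in D$. If $p$ divides $|N:K|$, this follows from the Frattini argument, since $K$ has one class of involutions.

Otherwise $c=\bar y_p\in S$, and all subgroups of order $p$ in $S$ are conjugate. Indeed, either the Sylow $p$-subgroup is cyclic, or it is $\Z_3^2$ with normaliser containing $3^2{:}Q_8$. So we may assume that $c\in K$, and that $\bar y$ has order $2p$. If $p=5$, then $K$ is the only one of its conjugates containing $c$, so $\bar y\in N$. If $p=3$, then $|A:S|$ is even, since involution centralisers in $S$ have order $\ell^3(\ell-\epsilon)/d$. As $K$ has one class of elements of order $3$, the group $C_N(c)$ has even order.

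\smallskip\noindent\emph{Case 3.}
A field automorphism of order $5$ centralises an element of order $6$, unless $S={}^2B_2(\ell)$. In that case $3$ divides $|A:S|$, and a field automorphism of order $15$ centralises an involution. So $5\nmid|A:S|$ and $b=\bar x_5\in S$.

In each of these groups the Sylow $5$-subgroups and $C=C_S(b)$ are cyclic, and $N_S(\gen b)/C\cong\Z_4$. Thus $N=N_A(\gen b)$ contains $\bar x$ and serves $5$. If $3$ divides $|C|$, take a $2$-element generating $N_S(\gen b)/C$; its square centralises the subgroup of order $3$ in $C$. Otherwise $\bar x_3$ acts coprimely on $N_S(\gen b)$ and centralises the quotient $\Z_4$, so it centralises an involution. Hence $N$ serves $3$.

\smallskip\noindent\emph{Case 4.}
A field automorphism of order $5$ centralises an element of order $6$. So $5$ divides $|S|$, which forces $S={}^2F_4(\ell)'$. A field automorphism of order $3$ centralises an element of order $10$, so $\bar x\in S$. But the centraliser in $S$ of an element of order $3$ lies in $\mathrm{SU}_3(\ell)$, whose order is prime to $5$.
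\end{proof}

\begin{lemma}\label{l:bad}
There are a prime $p\in\{3,5\}$ dividing $|R|$ and an involution $\bar s\in S$ such that the preimage of $\gen{\bar s}$ has no element of order $2p$.
\end{lemma}

\begin{proof}
Suppose not. Call a subgroup of $\bar G$ \emph{even} if it contains an involution of $S$. Then the preimage of an even subgroup has an element of order $2p$ for each $p\in\{3,5\}$ dividing $|R|$. By Theorem~\ref{t:fermat}, $\bar x$ lies in a soluble even subgroup. So, by Lemma~\ref{l:radical}, we may assume that $p$ divides $|R|$, that $q$ does not, and that $2q\in D$.

To each $c\in G$ of order $q$ we attach a subgroup $X$ with $c\in X\le C_G(c)$. If $\gen c$ is conjugate to $\gen{x_q}$, let $X$ be a conjugate of $\gen x$. Otherwise the Sylow $q$-subgroups are noncyclic, and we take $X\cong\Z_q^2$. By Lemma~\ref{l:noncyclic}, $RX$ always has an element of order $15$.

If $|C_S(\bar c)|$ is even, apply Theorem~\ref{t:fermat} in $C_{\bar G}(\bar c)/\gen{\bar c}$. It gives a soluble even subgroup that contains $\bar X$ and centralises $\bar c$, and the preimage is a cover. So no element of order $q$ in $\bar G$ centralises an involution of $S$. Every nonabelian simple group has a class of involutions invariant under all automorphisms \cite[Lemma~12.1]{fgs}. By the Frattini argument, it follows that $q\nmid|\bar G:S|$.

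Suppose that $|C_R(c)|$ is even. Then the preimage of any even subgroup containing $\bar X$ is a cover. There is a proper such subgroup, by Theorem~\ref{t:fermat} if $X$ is cyclic, and by Lemma~\ref{l:odd} applied to $S$ otherwise. (The exception in that lemma does not arise, because all subgroups of order $3$ in $\PSL_2(3^f)$ are conjugate for odd $f$.) So $|C_R(c)|$ is odd for all $c$.

Now choose $c$ with $|C_G(c)|$ even. Theorem~\ref{t:fermat}, applied in $C_G(c)/\gen c$, gives a soluble group $H$ with $X\le H\le C_G(c)$ that contains an involution $t$, and $t\notin R$. As $RH$ is not a cover, it has no element of order $2p$. So $t$ inverts a $p$-chief factor $W$ of $G$ lying in $R$. Therefore $[t,G]\le C_G(W)$, and the image of $C_G(W)$ in $\bar G$ contains $S$. Hence $c\in C_G(W)$, and $R\gen c$ has an element of order $15$.

The group $C_S(\bar t)$ has even order and contains $\bar c$. So $\bar c$ lies in a soluble subgroup $Y\le C_S(\bar t)$ of even order. The preimage of $Y\gen{\bar t}$ is a soluble cover, a contradiction.
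\end{proof}

\begin{lemma}\label{l:sl25}
We have $G/O(G)\cong\SL_2(5)$.
\end{lemma}

\begin{proof}
Take $p$ and $\bar s$ from Lemma~\ref{l:bad}, and let $B$ be the preimage of $\gen{\bar s}$. Let $W=M/M_0$ be a $p$-chief factor of $G$ with $M\le R$. The image of $C_G(W)$ in $\bar G$ does not contain $\bar s$, so $C_G(W)\le R$. Thus $W$ is noncyclic, and $|M_0|$ is odd by Lemma~\ref{l:noncyclic}. So every involution of $B$ inverts $W$. It follows that $B$ has no four-group and that $|C_G(W)|$ is odd. Hence $\tilde G=G/O(G)$ has a central involution $z\in\tilde R$. In particular, $\tilde G$ has no element of order $15$.

By Lemma~\ref{l:central}, $J=\tilde G^{(\infty)}$ is quasisimple and centralises $\tilde R$. Lift $\bar s$ to a $2$-element $s\in J$. A Sylow $2$-subgroup of $\tilde B$ has $z$ as its only involution, and contains $s\notin\tilde R$ in its centre. So it is cyclic and generated by $s$. As $O(\tilde R)=1$, we get $\tilde R=\gen{s^2}=Z(J)$.

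Thus $S$ has a Schur multiplier of even order. By Lemma~\ref{l:list}, it is one of $A_7$, $A_8$, $\mathrm M_{12}$, $\mathrm M_{22}$, $\PSL_3(4)$, ${}^2B_2(8)$, or one of $\PSL_2(\ell)$, $\PSp_4(\ell)$, $\PSL_4^\pm(\ell)$ with $\ell$ odd. The group ${}^2B_2(8)$ has one class of involutions. In that case $J$ would have a unique involution, and $S$ would have dihedral Sylow $2$-subgroups, which is false. In the other cases $5\nmid|\bar G:S|$, since a field automorphism of order $5$ would centralise an element of order $3$.

Suppose that $S$ is not $\PSL_2(\ell)$. Then the Sylow $5$-subgroups of $\tilde G$ are cyclic, and $S$ has a proper subgroup $A_6$. (For the classical groups in odd characteristic, use $A_6<\Omega_5(\ell)\cong\PSp_4(\ell)$.) Its preimage $H$ in $G$ has elements of orders $6$ and $10$, because $z\in\tilde H$. If $\tilde x$ has order $1$ or $5$, then $x$ is conjugate into $H$. If $\tilde x$ has order $3$, then $5$ divides $|O(G)|$, and $H$ has an element of order $15$ by Lemma~\ref{l:noncyclic}. This contradicts minimality. So $J=\SL_2(\ell)$ and $\tilde R=\gen z$.

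Suppose that $5\nmid|S|$. Then $\ell$ is not a square, so involutions of $\tilde G$ other than $z$ map into $\PGL_2(\ell)\setminus S$. The involutions in this coset form one class. This class meets the normaliser of a Sylow $3$-subgroup of $S$, which is dihedral or, for $\ell=3^f\equiv3\pmod4$, a Borel subgroup. So the normaliser in $\tilde G$ of a Sylow $3$-subgroup of $J$ contains $z$, a Sylow $3$-subgroup of $\tilde G$, and a conjugate of every involution. As $5\nmid|\tilde G|$, its preimage is a proper cover, a contradiction.

Therefore $5$ divides $|S|$. A field automorphism of order $3$ would centralise an element of order $5$, so $\tilde x\in J$. Now $J$ contains $\SL_2(5)$, and its subgroups of order $3$, or of order $5$, are conjugate under $\GL_2(\ell)$. So $\tilde x$ lies in a subgroup $\SL_2(5)$. The preimage of this subgroup is a cover, and hence equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:insoluble}]
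By Theorem~\ref{t:fermat} and Propositions~\ref{p:solpp}(b) and~\ref{p:34}, $D$ is one of the three stated sets. Put $V=O(G)$. By Lemma~\ref{l:sl25}, $G$ is $\{2,3,5\}$-separable, so by minimality it is a $\{2,3,5\}$-group. Let $z\in G$ be an involution; then $G=VC_G(z)$. Let $H_3$ and $H_5$ be the preimages of cyclic subgroups of orders $6$ and $10$ in $\SL_2(5)$. They are soluble, and we may assume that $x\in H_p$, so that $x_q\in V$. As $H_p$ is not a cover, $C_V(z)$ is a $p$-group.

Suppose that $C_V(z)\ne1$. Then $H_q$ has elements of orders $2p$ and $2q$, and so none of order $15$. Let $Q$ be a $z$-invariant Sylow $q$-subgroup of $H_q$. Since $z$ inverts $Q\cap V\ne1$ and centralises $Q/(Q\cap V)\ne1$, the group $Q$ is noncyclic. Hence $O_p(V)=1$, and so $O_q(V)\ne1$. The nontrivial elements of $C_V(z)$ are fixed-point-free on $O_q(V)$, so $C_V(z)$ is cyclic. It is therefore centralised by $C_G(z)^{(\infty)}$, which has order divisible by $q$. This gives an element of order $30$.

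So $C_V(z)=1$, the group $V$ is abelian, and $G=V\rtimes\SL_2(5)$. The subgroup $\{v\in V:v^{15}=1\}\rtimes\SL_2(5)$ still has elements of orders $6$, $10$ and $15$, so it equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
One direction is Corollary~\ref{c:onlyif}. Conversely, let $D$ be one of the listed sets. Its soluble minimal covers have bounded exponent by Propositions~\ref{p:solpp} and~\ref{p:solthree}, and its insoluble ones by Theorem~\ref{t:insoluble}. So $D$ is Cauchy by Lemma~\ref{l:criteria}(b).
\end{proof}

\section{Further directions}

The first problem is to complete the classification. By Theorem~\ref{t:fermat}, it is a problem about soluble groups.

\begin{question}
For which $n\in\E$ is $\{2,n\}$ a Cauchy set? In particular, what happens for $n=5^2\cdot17$ and $n=5\cdot17\cdot257$?
\end{question}

Our proof bounds the orders of the minimal covers only through the restricted Burnside problem, whereas for two primes they are listed in~\cite{ccdhs}.

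\begin{question}
What are the minimal covers of the four sets in Theorem~\ref{t:main}(c)?
\end{question}

\end{document}
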